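# Injective hulls of locally finite modules: short elementary proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatipoğlu and Lomp gave criteria for the locally finite modules over a Noetherian algebra to be closed under essential extensions. We give short, self-contained proofs of their three principal theorems under weaker hypotheses. A dimension count and one substitution into a multilinear identity replace the structure theory of Noetherian and PI rings. Neither comodules nor an inverse of the antipode are needed.

## 1. Results and earlier work

Throughout, $K$ is any field, algebras are unital $K$-algebras, and modules are left modules. We write $E(M)$ for the injective hull of $M$ and $\operatorname{Loc}(M)$ for the sum of its finite-dimensional submodules. The module $M$ is *locally finite* if $M=\operatorname{Loc}(M)$.

Call an algebra $A$ *essentially closed* if every essential extension of a locally finite $A$-module is locally finite. The dual space $A^*$ is a module via $(af)(b)=f(ba)$. The *finite dual* $A^\circ\subseteq A^*$ consists of the forms that vanish on an ideal of finite codimension.

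An ideal $Q$ has the *Artin–Rees property* if, for every finitely generated module $M$ and submodule $N$, we have $N\cap Q^nM\subseteq QN$ for some $n$. An element $x$ is *normal* if $Ax=xA$. An ideal is *polynormal* if it has generators $x_1,\dots,x_s$ with each $x_j$ normal modulo the ideal generated by its predecessors.

The introduction of [HL] states three principal theorems, which appear in its body as Theorems 2.1, 2.7 and 4.2. We prove all three, in the following forms.

**Theorem A.** *For a left Noetherian algebra $A$, the following are equivalent.*

- (a) *$A$ is essentially closed.*
- (b) *$E(V)$ is locally finite for every finite-dimensional simple module $V$.*
- (c) *$\operatorname{Loc}(E)$ is a direct summand of $E$ for every injective module $E$.*
- (d) *$A^\circ$ is an injective module.*

**Theorem B.** *A left Noetherian algebra $A$ is essentially closed if every maximal ideal of finite codimension contains an ideal $Q$ such that*

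1. *$Q$ has the Artin–Rees property or is polynormal, and*
2. *$A/Q$ satisfies a polynomial identity (is PI) or is essentially closed.*

**Theorem C.** *Let $H$ be any Hopf algebra, with trivial module $K$. For every finite-dimensional module $V$, the module $E(V)$ embeds in $V\otimes E(K)$. If $H$ is left Noetherian, then $H$ is essentially closed if and only if $E(K)$ is locally finite.*

### Previously known results

As recounted in [HL], the commutative case goes back to Matlis, group algebras of polycyclic-by-finite groups were treated by Brown, Donkin and Musson, and enveloping algebras by Donkin, Dahlberg and Feldvoss. For Noetherian algebras over an algebraically closed field of characteristic zero, [HL] proves:

- Theorem A;
- Theorem B when each $Q$ is either Artin–Rees with $A/Q$ *affine* PI, or polynormal with $A/Q$ essentially closed;
- the equivalence in Theorem C when the antipode is bijective or the finite-dimensional simple modules are one-dimensional.

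The displayed Hopf statement in [HL] omits the word "Noetherian", although the sentence introducing it includes it. The hypothesis cannot be dropped, as we show in Section 4.

The proofs in [HL] are the simplest earlier ones I know. I have not been able to search the later literature.

### What is new

The main new contribution is the proof of Theorem B. The table shows what is removed in each case.

| Theorem | Used in [HL] | Used here instead |
|---|---|---|
| A | Identification of locally finite modules with $A^\circ$-comodules; injectivity and embedding theorems for comodules; injectivity of infinite direct sums | The equality $A^\circ=\operatorname{Loc}(A^*)$ |
| B | Jategaonkar's finite length theorem [J]; finite dimensionality of simple modules over affine PI algebras; the Artin–Rees theorem for normal elements; a filtration argument | A dimension count, Fitting's argument and one substitution |
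| C | An equivariant isomorphism of Hom spaces using $S^{-1}$; a separate argument with winding automorphisms | One extension of the evaluation map |

The new proofs also remove the affine hypothesis, the hypothesis on the antipode and the restrictions on the field.

Besides basic facts on injective hulls, finite-dimensional algebras and Hopf algebras, we use only the elementary linearization lemma [MR, §13.1]: *an algebra satisfying a nonzero polynomial identity satisfies a nonzero multilinear one.* No result of [HL] is used.

Several ingredients are classical. The relation between (a) and (c) belongs to Gabriel's theory of stable torsion classes [G], and our step (b)⇒(a) is the usual socle argument, also used in [HL]. Choosing a maximal annihilator is the standard device for producing associated primes. The substitution in Section 3 adapts the staircase argument of PI theory, which goes back to Kaplansky and Amitsur–Levitzki. The map in Section 4 comes from the duality adjunction in monoidal categories [EGNO, §2.10].

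## 2. Proof of Theorem A

The module $A^*$ is injective, because $\operatorname{Hom}_A(-,A^*)\cong\operatorname{Hom}_K(-,K)$ is exact. Moreover,
$$A^\circ=\operatorname{Loc}(A^*).$$
Indeed, if $f$ vanishes on an ideal $I$ of finite codimension, then $Af\subseteq(A/I)^*$. Conversely, if $Af$ is finite-dimensional, then $\operatorname{Ann}(Af)$ has finite codimension, and $f$ vanishes on it because $f(a)=(af)(1)$.

**(a)⇒(c).** The module $E$ contains an injective hull of $\operatorname{Loc}(E)$. This hull is locally finite, so it equals $\operatorname{Loc}(E)$. Thus $\operatorname{Loc}(E)$ is injective and splits off.

**(c)⇒(d).** Take $E=A^*$.

**(d)⇒(b).** Choose $0\ne\lambda\in V^*$. The homomorphism $V\to A^\circ$ given by $v\mapsto(a\mapsto\lambda(av))$ is nonzero, hence injective. By (d), $E(V)$ embeds in the locally finite module $A^\circ$.

**(b)⇒(a).** Let $N\subseteq M$ be essential with $N$ locally finite, and let $m\in M$. The essential submodule $N\cap Am$ of $Am$ is finitely generated, hence finite-dimensional. Its socle, a sum of simple modules $V_1\oplus\dots\oplus V_r$, is therefore essential in $Am$. So $Am$ embeds in the locally finite module $E(V_1)\oplus\dots\oplus E(V_r)$ and is finite-dimensional. ∎

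## 3. Proof of Theorem B

Suppose that $A$ is not essentially closed. By Theorem A, there is a finite-dimensional simple module $V$ such that $E(V)$ has a finitely generated, infinite-dimensional submodule. Among all such submodules, choose $M$ **with maximal annihilator**, and put
$$B=A/\operatorname{Ann}_A(M).$$
Then $M$ is a faithful Noetherian $B$-module, and each of its nonzero submodules contains $V$. By maximality, any submodule of $M$ killed by a nonzero ideal of $B$ is finite-dimensional.

**Step 1.** *If $L$ is a nonzero left ideal of $B$ and $N\subseteq M$ is an infinite-dimensional submodule, then $LN$ is infinite-dimensional. In particular, $B$ is prime.*

Write the two-sided ideal $LB$ as $By_1+\dots+By_r$. The kernel of the $K$-linear map
$$N\longrightarrow (LN)^r,\qquad n\longmapsto(y_1n,\dots,y_rn)$$
is $\{n\in N: LBn=0\}$. This is a submodule killed by $LB$, so it is finite-dimensional. Hence $LN$ is infinite-dimensional.

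Applying this twice gives $LL'M\neq0$, and so $LL'\ne0$, for any nonzero left ideals $L,L'$.

**Step 2.** *A normal element $x\in B$ with $xV=0$ is zero.*

By normality, the kernel and image of $x^n$ on $M$ are submodules. Choose $n$ with $\ker x^n=\ker x^{n+1}$. Then $x^nM\cap\ker x=0$. Since $V\subseteq\ker x$, this forces $x^nM=0$. So $(Bx)^n=Bx^n=0$, and $x=0$ because $B$ is prime.

**Step 3.** *$B$ satisfies no polynomial identity.*

The ideal $P=\operatorname{Ann}_B(V)$ is nonzero, since otherwise $B$, and hence $M$, would be finite-dimensional.

We construct left ideals $L_0\supseteq L_1\supseteq\cdots$ and elements $m_k\in M$ with $L_km_k$ infinite-dimensional. Start with $L_0=B$ and any $m_0$ for which $Bm_0$ is infinite-dimensional. Given $L_k$ and $m_k$, put
$$L_{k+1}=\{a\in L_k: am_k=0\}.$$
There is $b\in L_k$ with $0\ne bm_k\in V$. So $L_{k+1}$ contains $Pb=P(Bb)$, which is nonzero because $B$ is prime. By Step 1,
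$$L_{k+1}(L_km_k)=\sum_{a\in L_k}L_{k+1}am_k$$
is infinite-dimensional. As $M$ is Noetherian, this sum of submodules equals a finite subsum. Hence $L_{k+1}a_km_k$ is infinite-dimensional for some $a_k\in L_k$. Put $m_{k+1}=a_km_k$.

The construction gives
$$a_km_k=m_{k+1}\ne0,\qquad a_jm_k=0\quad\text{for } j>k. \tag{1}$$

If $B$ were PI, then after linearizing, relabelling and scaling, it would satisfy an identity
$$f=X_d\cdots X_1X_0+\sum_{\sigma\ne\mathrm{id}}\lambda_\sigma X_{\sigma(d)}\cdots X_{\sigma(1)}X_{\sigma(0)},$$
where $\sigma$ runs over permutations of $\{0,\dots,d\}$. For $\sigma\neq\mathrm{id}$, the least $k$ moved by $\sigma$ satisfies $\sigma(k)>k$. By (1), the rightmost $k$ factors of $a_{\sigma(d)}\cdots a_{\sigma(0)}$ take $m_0$ to $m_k$, and the next factor kills $m_k$. Thus
$$0=f(a_0,\dots,a_d)\,m_0=m_{d+1}\ne0,$$
a contradiction.

**Conclusion.** The ideal $\operatorname{Ann}_A(V)$ is maximal and has finite codimension, so it contains an ideal $Q$ as in the theorem. We claim that $QM=0$.

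- If $Q$ has the Artin–Rees property, then $V\cap Q^nM\subseteq QV=0$ for some $n$. So $Q^nM=0$, and $QM=0$ because $B$ is prime.
- If $Q$ is polynormal with generators $x_1,\dots,x_s$, then Step 2 shows successively that $x_1,\dots,x_s$ have image zero in $B$.

Thus $V\subseteq M$ is an essential extension of $A/Q$-modules with $M$ not locally finite, so $A/Q$ is not essentially closed. Also, $B$ is a quotient of $A/Q$, so $A/Q$ is not PI by Step 3. This contradicts the hypothesis on $Q$. ∎

## 4. Proof of Theorem C

Write $\Delta(h)=\sum h_1\otimes h_2$. Let $H$ act on tensor products through $\Delta$, and on $V^*$ by $(h\varphi)(v)=\varphi(S(h)v)$. Choose dual bases $(v_i)$ of $V$ and $(\varphi_i)$ of $V^*$. The two antipode axioms give two facts.

- Evaluation $V^*\otimes V\to K$ is $H$-linear, since $\sum\varphi(S(h_1)h_2v)=\epsilon(h)\varphi(v)$.
- The element $c=\sum_i v_i\otimes\varphi_i$ satisfies $hc=\epsilon(h)c$. Indeed, under $V\otimes V^*\cong\operatorname{End}_K(V)$, the element $hc$ is the map $v\mapsto\sum h_1S(h_2)v=\epsilon(h)v$.

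Since $E(K)$ is injective, evaluation extends to an $H$-linear map $\beta:V^*\otimes E(V)\to E(K)$. The composite
$$\theta:\ E(V)\xrightarrow{\ m\mapsto c\otimes m\ }V\otimes V^*\otimes E(V)\xrightarrow{\ \mathrm{id}\otimes\beta\ }V\otimes E(K)$$
is $H$-linear. For $v\in V$ we have $\theta(v)=\sum_i v_i\otimes\varphi_i(v)=v\otimes1$. Thus $\ker\theta$ meets the essential submodule $V$ trivially, and $\theta$ is an embedding.

If $E(K)$ is locally finite, then so is $V\otimes E(K)$, being the union of the submodules $V\otimes W$ with $W\subseteq E(K)$ a finite-dimensional submodule. Hence $E(V)$ is locally finite for every finite-dimensional $V$. When $H$ is left Noetherian, Theorem A shows that $H$ is essentially closed. The converse is immediate. ∎

The inverse antipode is needed in [HL] because that proof works with $E(K)\otimes V$. Putting $V$ on the left avoids it.

**The Noetherian hypothesis cannot be dropped from the equivalence.** Let $\operatorname{char}K\ne2$, and let $H=KG$, where $G=\bigoplus_{n\ge1}\mathbb Z/2$ has standard generators $g_n$. The antipode is the identity.

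Each central idempotent $e_n=(1-g_n)/2$ kills $K$, so $e_nE(K)\cap K=0$ and hence $e_nE(K)=0$. Thus $G$ acts trivially on $E(K)$, which is therefore locally finite.

Now let $e_n$ act on $\prod_{n\geq1}K$ as the projection onto the $n$th coordinate. The submodule $\bigoplus_{n\ge1}K$ is locally finite and essential. It is also infinite-dimensional and contained in the cyclic submodule generated by $(1,1,\dots)$. So $H$ is not essentially closed.

## References

- [EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, Mathematical Surveys and Monographs 205, AMS, 2015.
- [G] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962), 323–448.
- [HL] C. Hatipoğlu and C. Lomp, *Locally finite representations over Noetherian Hopf algebras*, arXiv preprint, October 2020.
- [J] A. V. Jategaonkar, *Jacobson's conjecture and modules over fully bounded Noetherian rings*, J. Algebra 30 (1974), 103–121.
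- [MR] J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, Graduate Studies in Mathematics 30, AMS, 2001.
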